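# A short proof of the classification of tractable programs over finite algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Idziak, Kawałek and Krzaczkowski classified the finite algebras from congruence modular varieties for which program satisfiability, or circuit equivalence, can be decided in probabilistic polynomial time. Their results assume the randomized Exponential Time Hypothesis and the Constant Degree Hypothesis. We give a short proof of both classifications from basic commutator theory. For nilpotent algebras, both lower bounds come from one averaging argument, and the upper bounds come from one bound on degrees. The same tools prove the companion theorem on identity checking in finite groups.

## 1. Introduction

Nonuniform deterministic finite automata, or programs, connect finite algebraic structures with Boolean circuits. They were first studied over groups and monoids [BST90], and later became a tool for solving equations over groups [GR02, IKKW22a]. Idziak, Kawałek and Krzaczkowski [IKK25] extended them to arbitrary finite algebras, with terms represented by circuits as in [IK22].

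A *program* over an algebra $\mathbf A$, with input $b\in\{0,1\}^n$, consists of:

- a circuit $t$ built from variables, constants and basic operations of $\mathbf A$;
- for each variable of $t$, an instruction $(j,a_0,a_1)$ giving it the value $a_{b_j}\in A$;
- an accepting set $S\subseteq A$.

The program accepts $b$ if the value of $t$ lies in $S$. Bits that are never read are ignored, so $n$ is at most the size of the program.

The problem $\mathrm{ProgCSat}(\mathbf A)$ asks whether a given program accepts some word. The problem $\mathrm{CEqv}(\mathbf A)$ asks whether two circuits over $\mathbf A$ compute the same function. For a group $\mathbf G$, the problem $\mathrm{PolEqv}(\mathbf G)$ asks the same about two words in variables and constants.

Two hypotheses are involved.

- **rETH**, the randomized Exponential Time Hypothesis. By sparsification [IPZ01, DHMTW14], it says that no bounded-error algorithm decides 3-SAT with $\ell$ clauses in time $2^{o(\ell)}$.
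- **CDH**, the Constant Degree Hypothesis [BST90]. We need it only for fixed $d$, a prime $p$, and $m>1$ coprime to $p$. It says that $\mathsf{AND}_d\circ\mathsf{MOD}_m\circ\mathsf{MOD}_p$-circuits computing $\mathsf{AND}_n$ have size $2^{\Omega(n)}$. Layers are listed from the input to the output. Multiple wires and arbitrary accepting sets of residues are allowed.

The following four theorems are the results of [IKK25].

**Theorem 1.1.** *Assume rETH and CDH. For a finite group $\mathbf G$, the problem $\mathrm{PolEqv}(\mathbf G)$ is in $\mathsf{coRP}$ if and only if $\mathbf G$ has a nilpotent normal subgroup with nilpotent quotient.*

**Theorem 1.2.** *Assume rETH and CDH, and let $\mathbf A$ be a finite algebra from a congruence modular variety. Then $\mathrm{ProgCSat}(\mathbf A)$ is in $\mathsf{RP}$ if and only if $\mathbf A$ is nilpotent and, for some prime $p$, has a supernilpotent congruence $\sigma$ with classes of $p$-power size such that $\mathbf A/\sigma$ is supernilpotent.*

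**Theorem 1.3.** *Under the same assumptions, $\mathrm{CEqv}(\mathbf A)$ is in $\mathsf{coRP}$ if and only if $\mathbf A$ is nilpotent and has a supernilpotent congruence $\sigma$ such that $\mathbf A/\sigma$ is supernilpotent.*

**Theorem 1.4.** *Let $\mathbf A$ satisfy the algebraic condition of Theorem 1.2 for the prime $p$. There are constants $c,d,m$, with $m>1$ coprime to $p$, such that every program of size $\lambda$ over $\mathbf A$ is equivalent to an $\mathsf{AND}_d\circ\mathsf{MOD}_m\circ\mathsf{MOD}_p$-circuit of size $O(\lambda^c)$.*

For the equivalence problems, [IKK25] writes $\mathsf{RP}$. The algorithm given there, like ours, searches for a counterexample, so in the usual convention the class is $\mathsf{coRP}$. Our lower bounds exclude all of $\mathsf{BPP}$.

The proof in [IKK25] is the only one we know of. It excludes non-nilpotent algebras and algebras of supernilpotent rank at least 3 by theorems from [IKK22a, Kom21]. Rank 2 is handled by analysing the congruence lattice and minimal sets of a smallest counterexample, together with a normal form for functions $\mathbb Z_m^s\to\mathbb Z_p$. The upper bound uses degree estimates for supernilpotent algebras and five lemmas that rewrite modular circuits.

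We use none of these results. Instead, we attach to a nilpotent algebra one quotient $\mathbf A_q$ for each prime $q$, the analogue of $G/O_{q'}(G)$ for groups. We call $q$ *wild* if $|A_q|$ is not a power of $q$. The condition of Theorem 1.2 then says that at most one prime is wild. An averaging argument shows that a wild prime $q$ lets $\mathbf A$ evaluate polynomials over $\mathbb F_q$. Two such evaluations side by side make $\mathrm{ProgCSat}$ hard, and two in series make $\mathrm{CEqv}$ hard. No case distinction on the rank is needed.

Several ideas are borrowed.

- The counting polynomial of Lemma 3.3 is from [BBR94], and its use with two primes is from [IKK22b, IKKW22a].
- Composing conjunctions of arity $\sqrt\ell$ goes back to [IKK20, Wei20]. The sampling argument is that of [IKKW22a].
- Lemma 3.1 is known [IK22, IKK22a] and is reproved here. Our proof uses idempotent polynomials of minimal range, the basic device of [HM88].
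- The averaging argument is related to the interpolation results for coprime groups in [IKK18, Fio20].
- Coordinates along a central series are used as in [Aic19, Kom19].
- The reduction from equivalence to programs and the encodings into the two-element lattice follow [IKK25]. The use of Baer's theorem follows [IKKW22b].

Sections 3 and 4 derive Theorems 1.2 and 1.3 from three lemmas and Theorem 1.4. Sections 5–7 supply the remaining proofs, and Section 8 treats groups.

## 2. Algebraic preliminaries

Algebras are finite and have finitely many basic operations. A *polynomial* of $\mathbf A$ is an operation built from basic operations and constants. A fixed polynomial can be used as a gate at constant cost. Ordinary polynomials over $\mathbb F_q$ are called *$\mathbb F_q$-polynomials*. A circuit over a quotient of $\mathbf A$ can be read over $\mathbf A$ by choosing preimages of its constants.

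We use five standard facts about an algebra $\mathbf A$ from a congruence modular variety. The first is our only appeal to tame congruence theory.

**(F1)** If $\mathbf A$ is not solvable, some unary polynomial has a two-element range $U$, and two binary polynomials act on $U$ as $\wedge$ and $\vee$ [HM88, Lemma 4.17, Theorems 5.7 and 8.5].

**(F2)** If $\mathbf A$ is solvable, it has a Malcev term $\mathbf d$, that is, $\mathbf d(x,y,y)=\mathbf d(y,y,x)=x$ [FM87, Theorem 6.2].

In the remaining three facts $\mathbf A$ has a Malcev term.

**(F3)** Congruences permute. The congruence $\Theta(x,y)$ generated by $(x,y)$ consists of the pairs $(f(x),f(y))$, where $f$ is a unary polynomial.

**(F4)** The commutator distributes over joins, and $[\alpha,1_A]\le\alpha$. The congruence $[\alpha,1_A]$ is generated by the pairs $(c(x,u),c(y,v))$, where $(x,y)\in\alpha$, $u,v\in A$, and $c$ is a binary polynomial for which $c(x,\cdot)$ and $c(\cdot,u)$ are constant [AM10, Lemma 6.9].

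**(F5)** Fix $0\in A$ and put $x+y=\mathbf d(x,0,y)$. Let $\zeta$ be central, that is, $[\zeta,1_A]=0_A$. Then $M=0/\zeta$ is an abelian group under $+$. It acts freely on $A$ by $x\mapsto m+x$, and the orbits are the $\zeta$-classes. For every $k$-ary polynomial $f$ there is a homomorphism $\tilde f\colon M^k\to M$ with
$$f(m_1+x_1,\dots,m_k+x_k)=\tilde f(m_1,\dots,m_k)+f(x_1,\dots,x_k)$$
[FM87, Proposition 7.1]. If $f(0,\dots,0)=0$, then $\tilde f$ is the restriction of $f$ to $M^k$.

The algebra $\mathbf A$ is *nilpotent* if iterating $\alpha\mapsto[\alpha,1_A]$ takes $1_A$ to $0_A$. For the rest of this section let $\mathbf A$ be nilpotent, with a fixed element $0$. The image of $0$ in any quotient is also written $0$.

Let $\alpha\prec\beta$ be a covering pair of congruences. By nilpotence, the atom $\beta/\alpha$ of $\mathbf A/\alpha$ is central. Let $M$ be its group and let $r$ be a prime dividing $|M|$. The subgroup $\{m: rm=0\}$ is preserved by all maps $\tilde f$, so its orbits form a nonzero congruence below $\beta/\alpha$. Hence $M$ is an $\mathbb F_r$-vector space. We call $r$ the *characteristic* of the pair.

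If $x\neq y$, choose $\alpha\prec\beta$ with $(x,y)\in\beta\setminus\alpha$. Modulo $\alpha$ we have $x=m+y$ with $m\ne0$, so (F5) gives $\mathbf d(x,y,0)=m$. Thus
$$\mathbf d(x,y,0)=0\iff x=y.\tag{2.1}$$

Let $\alpha\le\beta$. Following a maximal chain between them, we see that every $\beta$-class contains the same number $|\beta:\alpha|$ of $\alpha$-classes. This index is multiplicative along chains. Since congruences permute,
$$|\alpha\vee\beta:\beta|=|\alpha:\alpha\wedge\beta|.\tag{2.2}$$
It follows that
$$
\begin{aligned}
|\alpha\vee\beta:\gamma|\ &\text{ divides }\ |\alpha:\gamma|\cdot|\beta:\gamma| &&\text{if }\gamma\le\alpha,\beta,\\
|\gamma:\alpha\wedge\beta|\ &\text{ divides }\ |\gamma:\alpha|\cdot|\gamma:\beta| &&\text{if }\gamma\ge\alpha,\beta.
\end{aligned}\tag{2.3}
$$

A congruence of $\mathbf A$ is *supernilpotent* if it is a join of congruences whose class sizes are prime powers. The algebra is supernilpotent if $1_A$ is. After grouping the joinands by primes, this is the definition used in [IKK25]. It agrees with the definition by higher commutators [MS21].

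By (2.3), for each prime $q$ there is a largest congruence $\theta_q=\theta_q(\mathbf A)$ whose class size is coprime to $q$. Put
$$\mathbf A_q=\mathbf A/\theta_q .$$
Then $\bigwedge_q\theta_q=0_A$, every atom of $\mathbf A_q$ has characteristic $q$, and $\mathbf A_q$ is trivial exactly when $q\nmid|A|$. We say that $q$ is *wild in* $\mathbf A$ if $|A_q|$ is not a power of $q$.

**Lemma 2.1.** *Let $\mathbf A$ be a nilpotent Malcev algebra.*

*(a) It satisfies the condition of Theorem 1.2 for $p$ if and only if no prime other than $p$ is wild in $\mathbf A$.*

*(b) It satisfies the condition of Theorem 1.3 if and only if, for every $q$, no prime other than $q$ is wild in $\mathbf A_q$.*

The proof is a count of indices and is given in Section 5.

## 3. Program satisfiability

Throughout, $\Phi$ denotes a 3-CNF formula with $\ell$ clauses. Under rETH, a problem is not in $\mathsf{BPP}$ if 3-SAT reduces to it, or to its complement, in time $2^{o(\ell)}$. Our reductions rest on the next two lemmas, which are proved in Section 6.

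**Lemma 3.1.** *If a finite algebra $\mathbf A$ from a congruence modular variety is not nilpotent, then $\mathrm{ProgCSat}(\mathbf A)$ is $\mathsf{NP}$-hard and $\mathrm{CEqv}(\mathbf A)$ is $\mathsf{coNP}$-hard.*

**Lemma 3.2.** *Let $\mathbf A$ be a nilpotent Malcev algebra and let $p\ne q$ be primes. Let $X\subseteq A_q$ contain $0$ and have at least two elements in its image in $(\mathbf A_q)_p$. Then there are a surjection $\chi\colon X\to\{0,1\}$ and elements $a_0=0,a_1,\dots,a_{q-1}\in A$, pairwise incongruent modulo $\theta_q$, with the following property.*

*Given an $\mathbb F_q$-polynomial $F$ of degree $s$ as a list of monomials, one can construct in time $2^{O(s)}|F|^{O(1)}$ a circuit $t$ over $\mathbf A$ such that*
$$t(x_1,\dots,x_n)=a_{F(\chi(\bar x_1),\dots,\chi(\bar x_n))}$$
*whenever all the classes $\bar x_i=x_i/\theta_q$ lie in $X$.*

If $q$ is wild, the lemma applies to $X=A_q$: take for $p$ any other prime dividing $|A_q|$.

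**Lemma 3.3** ([BBR94]). *Fix a prime $q$, and let $Q$ be the least power of $q$ exceeding $\sqrt\ell$. Let $N(b)$ be the number of clauses of $\Phi$ falsified by $b$. In time $2^{O(\sqrt\ell\log\ell)}$ one can construct an $\mathbb F_q$-polynomial $F$ of degree $O(\sqrt\ell)$ such that $F(b)=0$ if $Q\mid N(b)$, and $F(b)=1$ otherwise.*

*Proof.* Let $y_i$ be the $\mathbb F_q$-polynomial of degree at most 3 indicating that the $i$-th clause is false. Define $F$ by
$$1-F=\sum_{J\subseteq\{1,\dots,\ell\},\ |J|<Q}(-1)^{|J|}\prod_{i\in J}y_i .$$
The value of this sum is $\sum_{j<Q}(-1)^j\binom Nj$, the coefficient of $T^{Q-1}$ in the power series $(1-T)^{N-1}$. Over $\mathbb F_q$ we have $(1-T)^Q\equiv1\pmod{T^Q}$, so we may replace $N$ by its residue in $\{1,\dots,Q\}$. The coefficient is then $0$ for $N<Q$, and $(-1)^{Q-1}=1$ for $N=Q$. ∎

*Proof of Theorem 1.2.* By Lemma 3.1 we may assume that $\mathbf A$ is nilpotent.

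Suppose that the condition fails. By Lemma 2.1(a) there are two wild primes $q<r$. Lemma 3.2 gives $\chi$ and $(a_i)$ for $q$, and $\chi'$ and $(a'_i)$ for $r$. Since $r\ge3$, we can choose $k\in\{1,2\}$ with $a'_k\ne a_1$.

Lemma 3.3 gives $F$ and $Q$ for $q$, and $F'$ and $Q'$ for $r$. Let $t$ and $t'$ be the circuits for $F$ and $kF'$, on disjoint sets of variables. Choose instructions that give the $j$-th variable of $t$ a value $x$ with $\chi(\bar x)=b_j$. Do the same for $t'$ with $\chi'$. Then $t$ takes values in $\{0,a_1\}$ and $t'$ takes values in $\{0,a_k'\}$. By (2.1),
$$\mathbf d(t,t',0)=0\iff t=t'\iff F(b)=F'(b)=0\iff QQ'\mid N(b).$$
Since $QQ'>\ell$, the last condition says that $b$ satisfies $\Phi$. Taking $S=\{0\}$, we have reduced 3-SAT to $\mathrm{ProgCSat}(\mathbf A)$ in time $2^{O(\sqrt\ell\log\ell)}$.

Now suppose that the condition holds. Let a program of size $\lambda$ accept a nonempty set $W\subseteq\{0,1\}^n$. As long as two accepted words remain, pick a bit on which they differ. Fix that bit to a value taken by at most half of the remaining accepted words.

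After at most $\log_2|W|$ steps exactly one accepted word remains, and $n'\ge n-\log_2|W|$ bits are still free. Swapping the two values in suitable instructions gives a program of size at most $\lambda$ that computes $\mathsf{AND}_{n'}$. Theorem 1.4 and CDH yield $n'=O(\log\lambda)$. Hence
$$|W|/2^n\ge2^{-n'}\ge\lambda^{-O(1)},$$
and trying polynomially many random words is an $\mathsf{RP}$ algorithm. ∎

## 4. Circuit equivalence

*Proof of Theorem 1.3.* Again we may assume that $\mathbf A$ is nilpotent.

Suppose that the condition fails. By Lemma 2.1(b), some $\mathbf B=\mathbf A_q$ has a wild prime $r\ne q$. Split $\Phi$ into $k=\lceil\sqrt\ell\,\rceil$ blocks of at most $k$ clauses. Each block involves at most $3k$ variables. Its truth value is therefore a multilinear $\mathbb F_r$-polynomial of degree at most $3k$, which can be found in time $2^{O(k)}$.

Apply Lemma 3.2 to $\mathbf B$, with $r$ in the role of $q$ and with $X=B_r$. We obtain $\chi$, an element $a\in B$ not congruent to $0$ modulo $\theta_r(\mathbf B)$, and circuits $t_1,\dots,t_k$ over $\mathbf B$. The value of $t_i$ is $a$ if the assignment $(\chi(\bar x_j))_j$ satisfies the $i$-th block, and is $0$ otherwise.

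Apply Lemma 3.2 again, now to $\mathbf A$ and $q$, with $p=r$ and $X=\{0,a\}$. Its surjection $\chi'\colon X\to\{0,1\}$ is a bijection. Take $F=\prod_{i\le k}y_i$ if $\chi'(a)=1$, and $F=\prod_{i\le k}(1-y_i)$ otherwise. The resulting circuit $t$ is nonzero if all its inputs equal $a$ modulo $\theta_q$. It is $0$ on all other inputs lying in $X$ modulo $\theta_q$.

So $t(t_1,\dots,t_k)$, read over $\mathbf A$, is identically $0$ if and only if $\Phi$ is unsatisfiable. The reduction takes time $2^{O(\sqrt\ell)}$.

Now suppose that the condition holds. Since $\bigwedge_q\theta_q=0_A$, an identity $t=t'$ holds in $\mathbf A$ if and only if it holds in each of the finitely many nontrivial $\mathbf A_q$. By Lemma 2.1 and Theorem 1.2, each $\mathrm{ProgCSat}(\mathbf A_q)$ is in $\mathsf{RP}$.

In $\mathbf d(t,t',0)$, replace every variable $x$ by a sum of new variables $x_a$, one for each $a\in A_q$, bracketed in any way. Let a new bit set $x_a$ to $0$ or to $a$. As $0$ is neutral for $+$, the sum can take every value in $A_q$. Let the accepting set be $A_q\setminus\{0\}$. By (2.1), this program accepts some word exactly when $t=t'$ fails in $\mathbf A_q$. ∎

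## 5. Useful algebraic facts

In this section $\mathbf A$ is a nilpotent Malcev algebra.

*Proof of Lemma 2.1.* We first check a form of the decomposition from [MS21].

**(5.1)** *A congruence $\sigma$ is supernilpotent if and only if $|\sigma\vee\theta_q:\theta_q|$ is a power of $q$ for every $q$.*

Let $\sigma$ be a join of congruences of prime power class size. The joinands belonging to primes other than $q$ lie below $\theta_q$, and the join of the rest has $q$-power class size. So (2.2) gives the required index.

Conversely, put $\sigma_q=\sigma\wedge\bigwedge_{r\ne q}\theta_r$. Its class size is a power of $q$. Each index $|\sigma:\sigma\wedge\theta_r|=|\sigma\vee\theta_r:\theta_r|$ is a power of $r$, so by (2.3) the index $|\sigma:\sigma_q|$ is coprime to $q$. Hence $|\sigma:\bigvee_q\sigma_q|$ is coprime to every prime, and $\sigma=\bigvee_q\sigma_q$. This proves (5.1).

In particular, congruences below a supernilpotent congruence are supernilpotent. Also, an algebra is supernilpotent exactly when it has no wild prime.

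By (2.3), there is a least congruence $\rho_q$ for which $|A/\rho_q|$ is a power of $q$. Put $\kappa=\bigwedge_q\rho_q$.

**(5.2)** *The quotient $\mathbf A/\sigma$ is supernilpotent if and only if $\sigma\ge\kappa$.*

If $\mathbf A/\sigma$ has no wild prime, the preimage of $\theta_q(\mathbf A/\sigma)$ lies above $\rho_q$ for each $q$. These preimages meet to $\sigma$, so $\sigma\ge\kappa$.

Conversely, let $\sigma\ge\kappa$. Then $|\rho_q\vee\sigma:\sigma|=|\rho_q:\rho_q\wedge\sigma|$ divides $|\rho_q:\kappa|$. By (2.3), the latter divides $\prod_{r\ne q}|A/\rho_r|$, which is coprime to $q$. Thus $\theta_q(\mathbf A/\sigma)\ge(\rho_q\vee\sigma)/\sigma$, and $q$ is not wild in $\mathbf A/\sigma$. This proves (5.2).

Since $\theta_q(\mathbf A_q)$ is trivial, $\mathbf A_q$ is supernilpotent exactly when its order is a power of $q$. By (5.2), $q$ is therefore wild exactly when $\kappa\not\le\theta_q$. In other words, *the wild primes are the prime divisors of the class size of $\kappa$*.

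The condition of Theorem 1.2 says that this class size is a power of $p$, which gives (a). The condition of Theorem 1.3 says that $\kappa$ is supernilpotent. By (5.1), this means that each $(\kappa\vee\theta_q)/\theta_q$ has $q$-power class size. By (5.2), this is the congruence $\kappa$ of the algebra $\mathbf A_q$, which gives (b). ∎

Let $\zeta$ be the join of the atoms of $\mathbf A_q$. It is central by (F4), so
$$Z_q(\mathbf A)=\{z\in0/\zeta: qz=0\}\subseteq A_q$$
is an $\mathbb F_q$-vector space under $+$. It contains the class of $0$ of every atom of $\mathbf A_q$. By (F5), it is preserved by the unary polynomials of $\mathbf A_q$ that fix $0$.

The next two lemmas show how to map into this space and how to lift it back to $\mathbf A$.

**Lemma 5.1.** *If $0\in X\subseteq A_q$ and $|X|>1$, then $\mathbf A_q$ has a unary polynomial $g$ with $g(0)=0$ and $\{0\}\ne g(X)\subseteq Z_q(\mathbf A)$.*

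*Proof.* Among the unary polynomials with $g(0)=0$ and $g(X)\ne\{0\}$, choose one that sends as many points of $X$ as possible into $Z_q(\mathbf A)$. Suppose that $g(x)\notin Z_q(\mathbf A)$ for some $x\in X$. Then $\Theta(0,g(x))$ contains an atom. By (F3), some unary polynomial $f$ fixes $0$ and sends $g(x)$ to a nonzero element of $Z_q(\mathbf A)$. Since $f$ preserves $Z_q(\mathbf A)$, the polynomial $f\circ g$ is a better choice, a contradiction. ∎

Call a map $h\colon A/\theta\to A$ *polynomial* if $x\mapsto h(x/\theta)$ is a polynomial of $\mathbf A$.

**Lemma 5.2.** *There is a polynomial map $e\colon A_q\to A$ with $e(0)=0$ and $e(z)/\theta_q=z$ for all $z\in Z_q(\mathbf A)$.*

*Proof.* Take a positive integer $k\equiv1\pmod q$ divisible by every other prime factor of $|A|$. Let $f(x)=(\cdots(x+x)+\cdots)+x$, with $k$ summands.

For $\alpha\prec\beta\le\theta_q$, fact (F5) gives $f(m+x)=km+f(x)=f(x)$ in $\mathbf A/\alpha$, for all $m$ in the group of $\beta/\alpha$. So $f$ sends $\beta$-related pairs to $\alpha$-related pairs. Descending a maximal chain from $\theta_q$ to $0_A$, we find that the iterate $f^{|A|}$ is constant on $\theta_q$-classes.

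Let $e$ be the map induced by $f^{|A|}$. It has the required properties, because $f(0)=0$ and, in $\mathbf A_q$, we have $f(z)=kz=z$ for $z\in Z_q(\mathbf A)$. ∎

## 6. ProgCSat and CEqv – hardness

*Proof of Lemma 3.2.* Put $\mathbf B=\mathbf A_q$, $\mathbf C=\mathbf B_p$ and $Z=Z_q(\mathbf A)\subseteq B$. For $x\in B$, write $x'$ for its image in $C$.

By Lemma 5.1, there is a unary polynomial $g$ of $\mathbf C$ with $g(0)=0$ such that the elements $g(x')$, for $x\in X$, generate a nonzero subgroup $P$ of $Z_p(\mathbf B)$.

Lemma 5.2 gives a polynomial map $C\to B$ that fixes $0$ and is injective on $P$. Apply Lemma 5.1 to the image of $P$ and compose. This shows that there are polynomial maps $h\colon C\to B$ whose restriction to $P$ is nonconstant and takes values in $Z$. Choose such an $h$ whose group of periods
$$H=\{u\in P: h(y+u)=h(y)\text{ for all }y\in P\}$$
is as large as possible. Since $h$ is nonconstant on $P$, we have $H\ne P$.

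As $p$ is invertible in $\mathbb F_q$, we can take averages in $Z$. Let $w$ be the average of $h$ over $P$. Choose $y_0\in P$ with $z=h(y_0)-w\ne0$. For $u=(u_1,\dots,u_s)\in P^s$ consider
$$h_u(y)=p^{-s}\sum_{j\in\{0,\dots,p-1\}^s}h(y+j_1u_1+\dots+j_su_s).$$
The inner sums are computed in $\mathbf C$ and the outer sum in $\mathbf B$. Multiplication by a scalar is repeated addition. So $h_u$ is again a polynomial map sending $P$ into $Z$. Its average over $P$ is $w$, and its periods include $H$ and $u_1,\dots,u_s$.

If all $u_i$ lie in $H$, then $h_u=h$ on $P$. Otherwise $h_u$ has more periods than $h$, so it is constant on $P$, with value $w$. Therefore
$$h_u(y_0)-w=\begin{cases}z&\text{if }u_1,\dots,u_s\in H,\\0&\text{otherwise.}\end{cases}\tag{6.1}$$

For $x\in X$, put $\chi(x)=1$ if $g(x')\in H$, and $\chi(x)=0$ otherwise. Then $\chi(0)=1$. The value $0$ is also attained, because the elements $g(x')$ generate $P\ne H$.

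Substitute $u_i=g(x_i')$ in the left side of (6.1). Since $h$ is a polynomial map, this gives a circuit over $\mathbf B$ of size $2^{O(s)}$. On $X^s$ it computes $\chi(x_1)\cdots\chi(x_s)\,z$. Adding such circuits with the coefficients of $F$, we compute
$$F(\chi(x_1),\dots,\chi(x_n))\,z .$$

Finally, read this circuit over $\mathbf A$ and apply the map $e\colon A_q\to A$ of Lemma 5.2. The lemma holds with $a_i=e(iz)$. ∎

For Lemma 3.1 we use the following construction. We state it modulo a congruence so that it also serves for groups in Section 8.

**Lemma 6.1.** *Let $\mathbf A$ be a finite Malcev algebra, $0\in A$, $\theta$ a congruence, and $I=0/\theta$. Let $E_y(z)$ be a binary polynomial in $y$ and $z$ with $E_y(0)=0$ for all $y$. Suppose that some $E_u$ is constant and some $E_v$ has a fixed point outside $I$.*

*Then there are $a\in A\setminus I$ and a surjection $\chi\colon A\to\{0,1\}$ with the following property. For each $\Phi$ there is a polynomial $t_\Phi(y_1,\dots,y_n)$ whose value is $a$ if $(\chi(y_j))_j$ satisfies $\Phi$, and lies in $I$ otherwise. It can be constructed as a circuit in time $\ell^{O(1)}$, and as a term in time $2^{O(\ell)}$.*

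*Proof.* With $\omega=|A|!$, the iterate $f^\omega$ of any map $f\colon A\to A$ is idempotent. Replacing $E_y$ by $E_y^\omega$, we may assume that $E_v$ is idempotent.

Consider the idempotent unary polynomials that fix $0$ and whose range is contained in $E_v(A)$ but not in $I$. One of them is $E_v$. Choose one, say $e$, with minimal range $V$.

A unary polynomial $f$ fixing $0$ preserves $I$. Call such an $f$ *on* if it is the identity on $V$, and *off* if $f(V)\subseteq I$. Put $f^\circ=(e\circ f)^\omega$. This polynomial is idempotent, fixes $0$, and has range inside $V$. By minimality its range is $V$ or lies in $I$, so $f^\circ$ is either on or off. Moreover:

- if $f(V)\subseteq I$, then $f^\circ$ is off;
- if $f(z)\equiv z\pmod\theta$ for all $z\in V$, then the same holds for $f^\circ$, which is therefore on.

Put $\chi(y)=1$ if $E_y^\circ$ is on, and $\chi(y)=0$ if it is off. Then $\chi(v)=1$ and $\chi(u)=0$.

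Let each of $f$ and $g$ be on or off. Then $f\circ g$ is on if both are on, and is off otherwise. By the two observations above, $(z\mapsto\mathbf d(z,f(z),0))^\circ$ is off if $f$ is on, and is on if $f$ is off. We thus have conjunction and negation.

So each of the finitely many shapes of a clause has a polynomial $C(z,y_1,y_2,y_3)$ which, as a function of $z$, is on if the bits $\chi(y_j)$ satisfy the clause and is off otherwise. Compose these polynomials over the clauses of $\Phi$, and evaluate at a fixed $a\in V\setminus I$. Each clause adds a constant number of gates, and multiplies the length of the term by at most a constant. ∎

*Proof of Lemma 3.1.* Suppose first that $\mathbf A$ is not solvable, and take $U$ from (F1). Let $\Phi^+$ be obtained from $\Phi$ by replacing each literal $\neg x_j$ with a new variable $x_j'$. Giving $x_j$ and $x_j'$ opposite values in $U$ turns $\Phi^+$ into a program for $\Phi$.

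Put $\Psi=\bigvee_j(x_j\wedge x_j')$. Since $\Phi^+$ is monotone, the identity $\Phi^+\vee\Psi=\Psi$ fails on $U$ exactly when $\Phi$ is satisfiable. Passing every variable through the polynomial with range $U$ makes this an instance of $\mathrm{CEqv}(\mathbf A)$.

Now let $\mathbf A$ be solvable, and hence Malcev. Call a congruence *persistent* if iterating $\alpha\mapsto[\alpha,1_A]$ never takes it to $0_A$. Since $\mathbf A$ is not nilpotent, there is a minimal persistent congruence $\alpha$. By minimality, $[\alpha,1_A]=\alpha$.

By distributivity, a join of non-persistent congruences is not persistent. So one of the generating pairs $(c(x,u),c(y,v))$ from (F4) generates a persistent congruence, which must be $\alpha$. This pair is not diagonal, so $x\ne y$. Since $(x,y)\in\alpha$, fact (F3) gives a unary polynomial $f$ with $f(c(x,u))=x$ and $f(c(y,v))=y$.

Put $0=x$ and $E_w(z)=f(c(z,w))$. Then every $E_w$ fixes $0$, the map $E_u$ is constant, and $E_v$ fixes $y$. Apply Lemma 6.1 with $\theta=0_A$. The circuit $t_\Phi$ is identically $0$ exactly when $\Phi$ is unsatisfiable. Feeding it elements with the prescribed values of $\chi$ gives a program for $\Phi$, with accepting set $\{a\}$. ∎

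## 7. ProgCSat – easiness

Fix a program over a nilpotent Malcev algebra $\mathbf A$. For a congruence $\gamma$, a *$\gamma$-test* is a Boolean function of the input word of the form "the value of the gate $v$ lies in the class $c/\gamma$". Variables and constants count as gates.

**Lemma 7.1.** *There is a constant $D$, depending only on $\mathbf A$, with the following property. If $\alpha\le\beta$ and $|\beta:\alpha|$ is a power of the prime $r$, then every $\alpha$-test is an $\mathbb F_r$-polynomial of degree at most $D$ in the input bits and the $\beta$-tests.*

*Proof.* By substituting along a maximal chain, we may assume that $\alpha\prec\beta$. Passing to $\mathbf A/\alpha$, we may assume that $\alpha=0_A$.

Identify $M=0/\beta$ with $\mathbb F_r^k$. Choose representatives of the $\beta$-classes, and write each element as $x=\mu(x)+x^*$, where $\mu(x)\in M$ and $x^*$ represents $x/\beta$. For a basic operation $f$, fact (F5) gives
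$$\mu(f(x_1,\dots,x_j))=\tilde f(\mu(x_1),\dots,\mu(x_j))+\mu(f(x_1^*,\dots,x_j^*)).$$

The first summand is linear in the $\mu(x_i)$, so it does not increase degrees. The second depends only on the $\beta$-classes of the $j$ arguments, so its coordinates have degree at most $j$ in the $\beta$-tests. At a variable or a constant, $\mu$ is an affine function of at most one bit.

By induction through the circuit, the coordinates $\mu_i(v)$ of every gate $v$ have degree at most the largest arity of a basic operation, or $1$ if that is larger. Finally, the test "$v=c$" is the product of the test "$v\in c/\beta$" and
$$\prod_{i=1}^k\bigl(1-(\mu_i(v)-\mu_i(c))^{r-1}\bigr).\qquad∎$$

*Proof of Theorem 1.4.* Let $\pi$ be a nonempty finite set of primes different from $p$ that contains all such primes dividing $|A|$. Put $m=\prod_{q\in\pi}q$ and $\tau=\bigwedge_{q\in\pi}\theta_q$. The class size of $\tau$ is a power of $p$. By Lemma 2.1(a), $|A/\theta_q|$ is a power of $q$ for every $q\in\pi$.

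The function computed by the program is a sum of $0_A$-tests at the output gate. By Lemma 7.1 for $0_A\le\tau$, it is an $\mathbb F_p$-polynomial of degree at most $D$ in the input bits and the $\tau$-tests. There are $O(\lambda)$ of these, so the polynomial has $O(\lambda^D)$ monomials. It remains to compute each monomial with a single $\mathsf{MOD}_m$ gate over $\mathsf{AND}_d$ gates.

Each $\tau$-test is a conjunction of $\theta_q$-tests, one for each $q\in\pi$. The $1_A$-tests are constant. So, by Lemma 7.1 for $\theta_q\le1_A$, each $\theta_q$-test is a $\{0,1\}$-valued $\mathbb F_q$-polynomial of degree at most $D$ in the input bits.

For a given monomial, let $w_q$ be the product of the input bits and the $\theta_q$-tests occurring in it. This is an $\mathbb F_q$-polynomial of degree at most $d=D^2$. The monomial equals $1$ exactly when $w_q(b)=1$ for all $q\in\pi$.

The Chinese Remainder Theorem, applied to the coefficients, gives a polynomial $w$ over $\mathbb Z_m$ of degree at most $d$ that reduces to each $w_q$. The monomial is the indicator of $w(b)=1$, which is an $\mathsf{AND}_d\circ\mathsf{MOD}_m$-circuit of size $O(\lambda^d)$. One $\mathsf{MOD}_p$ gate adds up the monomials with their coefficients. ∎

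## 8. Polynomial equivalence

For groups, the inputs are words rather than circuits. Let $\omega=|G|!$ and $E_y(z)=[z,y,\dots,y]$, with $\omega$ copies of $y$. Each $E_y$ is idempotent and fixes $1$.

We use Baer's theorem [Bae57]: an element $y$ of a finite group lies in the Fitting subgroup if and only if $E_y$ is constantly $1$.

*Proof of Theorem 1.1.* Let $H$ be the Fitting subgroup of $\mathbf G$. The condition of the theorem says that $\mathbf G/H$ is nilpotent.

Suppose that it is not. Baer's theorem for $\mathbf G/H$ gives $v$ with $E_v(G)\not\subseteq H$, so $E_v$ has a fixed point outside $H$. Apply Lemma 6.1 with $0=u=1$ and $I=H$ to obtain $a\notin H$. By Baer's theorem for $\mathbf G$, the map $E_a$ has a fixed point $a'\ne1$.

Split $\Phi$ into $k=\lceil\sqrt\ell\,\rceil$ blocks of at most $k$ clauses. Let $t_1,\dots,t_k$ be the words that Lemma 6.1 gives for the blocks. The word
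$$E_{t_1}(E_{t_2}(\cdots E_{t_k}(a')\cdots))$$
can be constructed in time $2^{O(k)}$. If all blocks are satisfied, every $t_i$ equals $a$ and the word equals $a'$. Otherwise some $t_i$ lies in $H$ and the word equals $1$. By rETH, $\mathrm{PolEqv}(\mathbf G)\notin\mathsf{BPP}$.

Now let $\mathbf G/H$ be nilpotent. The Hall $p'$-subgroups of $H$, as $p$ varies, are normal in $\mathbf G$ and intersect trivially. It suffices to test an identity in the corresponding quotients. So we may assume that $\mathbf G$ has a normal $p$-subgroup with nilpotent quotient. Then, for each $q\ne p$, there is a normal subgroup of order coprime to $q$ and of $q$-power index. These subgroups play the role of the congruences $\theta_q$.

Consider programs given by words $g_1\cdots g_\lambda$ in which each letter depends on at most one bit, and let tests refer to prefixes of the word. Lemma 7.1 holds for these programs. Indeed, after passing to a quotient, let $K$ be an elementary abelian normal $r$-subgroup. Write $x=\mu(x)x^*$, where $\mu(x)\in K$ and $x^*$ represents $xK$. For a prefix $w$ and the next letter $g$,
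$$\mu(wg)=\mu(w)\,\mu(w^*g).$$
The last factor depends only on $wK$ and one bit. So the coordinates of $\mu$ at every prefix have degree at most 2 in the bits and the $K$-tests, and the proof of the lemma concludes as before.

The proof of Theorem 1.4 and the sampling argument of Section 3 now apply unchanged. Under CDH, satisfiability of these programs is therefore in $\mathsf{RP}$. To refute an identity $t=t'$, replace each variable $x$ of $t\,t'^{-1}$ by $\prod_{a\in G}x_a$, let a new bit set $x_a$ to $1$ or to $a$, and accept $G\setminus\{1\}$. ∎

## 9. Final remarks

The reductions and Theorem 1.4 are unconditional. We use rETH only to turn the reductions into lower bounds, and CDH only in the sampling argument of Section 3.

We have not optimized the constants in Theorem 1.4, for which [IKK25] also gives explicit estimates. Nor have we recovered the finer lower bounds of [Kom21, IKKW22b], which grow with the Fitting length and are not needed for the classification. For further links between programs over algebras and Boolean circuit classes, see [KK26].
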